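\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf On the Reflections and the Rank\\ of an Arbitrary Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\def\ov{\overline}
\def\St{{\rm St}}
\def\Pc{{\rm Pc}}
\def\Aut{{\rm Aut}}
\def\M{{\cal M}}
\def\J{{\cal J}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system, and let $T$ be its set of {\it reflections}, the conjugates of the elements of $S$. In general $W$ determines neither $T$ nor the rank $|S|$. If $S$ is finite, then $T$ determines $|S|$, and the Rank Spectrum Theorem of Mihalik and Ratcliffe \cite{M-R} says that the possible ranks are $|S|-k,\ldots,|S|+\ell$, for numbers $k$ and $\ell$ that can be read from the diagram. In this paper, we classify the possible sets of reflections themselves, and we do so for every Coxeter group, finitely generated or not.

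A {\it base} is a maximal irreducible subset of $S$ among those that generate a finite noncyclic group. We show that the bases of $S$ correspond naturally to the bases of any other set $S'$ of Coxeter generators. We attach three invariants to $S'$: the set $U$ of bases of $S$ that correspond to smaller groups, the set $D$ of those that correspond to larger groups, and a function $\nu$ that counts the right-angled reflections of $S'$ with a given centralizer. Our main result, the Classification Theorem (Theorem \ref{main}), says that $(U,D,\nu)$ determines the set of reflections of $S'$ up to an automorphism of $W$, and it lists the triples that occur in terms of the diagram of $(W,S)$.

We give three applications. We extend the Rank Spectrum Theorem to arbitrary rank, by finding all values of $|S'-S|-|S-S'|$ with both terms finite. For finite $S$, we find the multiplicity of each rank in the spectrum. We also reduce the isomorphism problem for Coxeter groups of arbitrary rank to its reflection-preserving version.

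For finite rank, the correspondence between bases is the Basic Matching Theorem of Mihalik, Ratcliffe, and Tschantz \cite{M-R-T}. Blowing up a base comes from \cite{H-M,M-R-T}, and blowing down from \cite{Mihalik,M-R}. The reduction to reflection-preserving isomorphisms was proved in finite rank by Howlett and M\"uhlherr \cite{H-M}; see \S 4 of \cite{Survey}. Our proof does not use their preprint. The reflection-preserving problem, which we do not treat, was solved in finite rank by Marquis and M\"uhlherr \cite{M-M} and Fioravanti \cite{Fio}. In arbitrary rank, Nuida \cite{N1} determined how the irreducible components of a system can vary, and Howlett, M\"uhlherr, and Nuida \cite{H-M-N,M-N1} studied when a generator is a reflection in every system. Our main tool is the finite continuation of Franzsen, Howlett, and M\"uhlherr \cite{F-H-M}, in the locally finite form due to M\"uhlherr and Nuida \cite{M-N2}.

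The finite rank statements do not carry over unchanged. In infinite rank, the Blow-Down Theorem of \cite{M-R} and the theorem of \cite{H-M} both fail as stated. Moreover, it may be possible to blow down every finite part of a set of bases, but not the whole set. Examples are given in \S 5.

\section{Preliminaries}

Let $(W,S)$ be a Coxeter system of any rank, and let $m(s,t)$ be the order of $st$. Two generators are {\it adjacent}, or joined by an edge of the {\it P-diagram}, if $m(s,t)<\infty$. For $a\in S$ and $A\subseteq S$, put
$$N(a)=\{s\in S:m(s,a)<\infty\},\quad A^\perp=\{s\in S:m(s,t)=2\hbox{ for all }t\in A\},$$
and $\St(A)=A\cup A^\perp$. The set $A$ is ({\it locally}) {\it spherical} if $\gp A$ is (locally) finite. An {\it atom} is a maximal irreducible spherical subset of $S$. Thus an atom is a base or a singleton. A {\it star} is a set $\St(B)$ with $B$ an atom. We write $\ell_B$ for the longest element of $\gp B$. All direct products are restricted.

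We name types as in \cite{M-R}, so that ${\bf B}_n$, ${\bf C}_n$, ${\bf D}_2(k)$, ${\bf G}_3$ are Bourbaki's $D_n$, $B_n$, $I_2(k)$, $H_3$, and ${\bf B}_3={\bf A}_3$. We view ${\bf C}_n$ as the group of signed permutations. Its reflections are the (signed) {\it transpositions} and the {\it flips}, which change one sign. We use the following known facts.

\begin{enumerate}
\item[(F1)] Each finite subgroup $F$ lies in a smallest parabolic subgroup $\Pc(F)$, which is finite. If $F$ lies in a parabolic subgroup $P$, then $\Pc(F)$ can be computed in $P$. For finite $P$, it is the pointwise stabilizer of the fixed space of $F$ in the reflection representation of $P$. If $S$ is finite, a maximal spherical subset generates a maximal finite subgroup. See \cite{Bourbaki,BMMN}.

\item[(F2)] A subgroup $H$ generated by reflections is a Coxeter group with reflections $T\cap H$ \cite{Dyer}. We call its irreducible factors its {\it components}. An infinite, irreducible, locally finite Coxeter group is the group of finitary permutations, signed permutations, or evenly signed permutations of a countable set, with the usual reflections (Prop.\ 1 of \cite{N2}). It has trivial center.

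\item[(F3)] If $B$ is an atom, then $N_W(\gp B)=\gp{\St(B)}$, and $\gp B$ is not conjugate to $\gp A$ for any other $A\subseteq S$. This is a case of Prop.\ 5.5 of \cite{Deodhar}.

\item[(F4)] The conjugacy classes of reflections form a basis, over ${\mathbb F}_2$, of the abelianization of a Coxeter group. If a finite irreducible Coxeter group $K$ has a central element $z_K\ne1$, then $z_K$ is the longest element and acts as $-1$. Its image in the abelianization is the sum of the classes of odd size.

\item[(F5)] Every automorphism of a finite irreducible Coxeter group $K$, not of type ${\bf A}_5$, is the composite of one that preserves reflections and one that maps each $k$ into $kZ(K)$ (Theorem 31 of \cite{F-H}). A reflection-preserving isomorphism of finite Coxeter groups preserves parabolic subgroups, since $\Pc(w)$ is generated by the reflections that decrease the reflection length of $w$ \cite{Carter}.
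\end{enumerate}

A subgroup is {\it $S$-closed} if it is locally finite and contains $\Pc(F)$ for each of its finite subgroups $F$. Such a subgroup is generated by reflections.

\begin{lemma}\label{proj}
Let $H\subseteq M$ be $S$-closed, let $K$ be a component of $M$, and let $\pi:M\to K$ be the projection.
\begin{enumerate}
\item We have $\pi(H)=H\cap K$, and $\Pc(F)\cap K=\Pc(\pi(F))$ for each finite subgroup $F$ of $M$. In particular, $K$ is $S$-closed.
\item If $H\cap Z(K)\neq 1$, or if $K$ is noncyclic and $[K,K]\subseteq H$, then $K\subseteq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subgroup of $M$ generated by reflections is the product of its intersections with the components of $M$. For $\Pc(F)$ these factors are parabolic, and so is any product of parabolic subgroups of them. This gives (1). For (2), note that $\Pc(z_K)=K$, and that $t\in\Pc((tu)^2)$ if $t,u$ are noncommuting reflections of $K$.
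\end{proof}

Let $\M$ be the set of maximal locally finite subgroups of $W$. If $X$ is an element or subset of a member of $\M$, let $\ov X$ be the intersection of the members of $\M$ that contain $X$. Let $\J$ be the set of intersections of nonempty families of maximal locally spherical subsets of $S$.

\begin{lemma}\label{max}
Every intersection of members of $\M$ is $S$-closed. If $J$ is a maximal locally spherical subset of $S$, then $\gp J\in\M$. Hence $\gp A$ is an intersection of members of $\M$ for each $A\in\J$.
\end{lemma}
\begin{proof}
For $M\in\M$, the groups $\Pc(F)$, with $F\subseteq M$ finite, form a directed family. Their union is locally finite, and so equals $M$. Now let $w\notin\gp J$, and choose a finite $A\subseteq S$ with $w\in\gp A$. After adding finitely many elements of $J$ to $A$, we may assume that $A\cap J$ is a maximal spherical subset of $A$. Then $\gp{A\cap J,w}$ is infinite by (F1).
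\end{proof}

\begin{lemma}\label{glue}
Suppose that for each $A\in\J$ we are given a set $A'$ of Coxeter generators of $\gp A$, and that $A_1\subseteq A_2$ implies $A_1'\subseteq A_2'$. Then the union $S'$ of the sets $A'$ is a set of Coxeter generators of $W$.
\end{lemma}
\begin{proof}
Let $W'$ be the Coxeter group on $S'$ whose matrix is given by the orders of products in $W$. The sets $A'$ define embeddings $\gp A\to W'$, compatible with inclusions. Each defining relation of $W$ involves generators from one member of $\J$, and $\J$ is closed under intersection. Hence the embeddings extend to a homomorphism $W\to W'$. It is inverse to the natural map $W'\to W$.
\end{proof}

A {\it block} is a subgroup of $W$ that is maximal among the irreducible, locally finite subgroups generated by reflections. Each such subgroup lies in a block, and a block is a component of each member of $\M$ that contains it. A reflection is {\it right-angled} if it generates a block. Equivalently, it is central in each finite subgroup that contains it.

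\begin{lemma}\label{blocks}
\begin{enumerate}
\item The finite blocks are the conjugates of the groups $\gp B$ with $B$ an atom.
\item A finite block $K$ lies in $M\in\M$ if and only if $M\subseteq N_W(K)$. These groups $M$ generate $N_W(K)$. Hence $\ov K$ and $N_W(K)$ determine each other.
\item If $\Sigma$ is a star, the finite blocks with normalizer $\gp\Sigma$ are the groups $\gp B$ with $B$ an atom and $\St(B)=\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite block is parabolic by Lemma \ref{proj}, and so is conjugate to $\gp B$ for an atom $B$. If $B$ is an atom and $\gp B$ is not a block, then $\gp B$ lies properly in a finite irreducible parabolic subgroup, contrary to (F3). In (2), if $M$ contains $K$, then it normalizes its component $K$. If $M$ normalizes $K$, then $MK$ is locally finite, and so $K\subseteq M$. The generation statement follows from (F3). For (3), choose a maximal locally spherical $J$ containing an atom with star $\Sigma$. By (2), every finite block with normalizer $\gp\Sigma$ is a component of $\gp J$.
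\end{proof}

By (3) and (F3), the stars index the conjugacy classes of normalizers of finite blocks.

A reflection $t$ of a noncyclic block $K$ is {\it confined} if $K\subseteq\ov t$, and {\it free} otherwise. If $t$ is confined, then $K$ is the only block containing $t$. Thus the distinction does not depend on $K$. A {\it source} is a finite noncyclic block $K$ with nontrivial center that has a $K$-conjugacy class of confined reflections of odd size. We also call a base $B$ a source if $\gp B$ is one.

\begin{lemma}\label{conf}
Let $s$ lie in a base $B$, and let $C$ be the set of elements of $B$ conjugate to $s$ in $\gp B$. Then $s$ is confined if and only if $N(c)=\St(B)$ for all $c\in C$.
\end{lemma}
\begin{proof}
Suppose $s$ is confined, $c\in C$, and $v\in N(c)$. A maximal locally spherical set containing $c$ and $v$ contains $B$, and so $v\in\St(B)$. Conversely, the condition makes $W$ the amalgam of $\gp{\St(B)}$ and $\gp{S-C}$ over $\gp{\St(B)-C}$. No edge with odd label leaves $C$, and so $s$ is not conjugate into the edge group. Hence $s$ fixes only one vertex of the Bass--Serre tree, and every finite subgroup containing $s$ lies in $\gp{\St(B)}$. Now apply Lemma \ref{blocks}(2).
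\end{proof}

By counting the reflections in each class, we find that a base $B$ is a source exactly in the following two cases.
\begin{enumerate}
\item The type of $B$ is ${\bf C}_{2q+1}$ or ${\bf D}_2(4q+2)$, $q\geq1$, and $N(a)=\St(B)$ for some $a\in B$, which for ${\bf C}_{2q+1}$ must be the flip. As in \cite{M-R-T}, we then say that $B$ {\it can be blown up}.
\item The type of $B$ is ${\bf E}_7$ or ${\bf G}_3$, and $N(s)=\St(B)$ for all $s\in B$.
\end{enumerate}

\section{Matching Coxeter Systems}

In this section, we compare $S$ with a second set $S'$ of Coxeter generators of $W$. Primes refer to $S'$. By Lemma \ref{max}, each group $\ov X$ is both $S$-closed and $S'$-closed.

\begin{lemma}\label{comp}
Let $M\in\M$ have center $Z$. For each noncyclic $S$-component $K$ of $M$, there is a unique $S'$-component $K'$ of $M$ with $KZ=K'Z$.
\end{lemma}
\begin{proof}
We first show that if $K=N_1N_2$ with $N_1,N_2$ commuting, then one factor is central. Suppose $K$ is finite and neither is central. The complexified reflection representation is irreducible, and so is a tensor product of representations of $N_1$ and $N_2$, each of dimension at least 2. A reflection then has eigenvalues $\lambda_i\mu_j$, of which only one, say $\lambda_1\mu_1$, differs from 1. This contradicts $(\lambda_1\mu_1)(\lambda_2\mu_2)=(\lambda_1\mu_2)(\lambda_2\mu_1)$. If $K$ is infinite, the images of the normal subgroups $N_1,N_2$ in the finitary symmetric group cannot both contain the alternating group. Hence one factor consists of sign changes. It is then abelian, and so central.

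Let $\pi$ be the projection to $K$, and let $\pi'_j$ be the projections to the $S'$-components $K_j'$. The group $\pi'_j(K)$ centralizes the $S$-components other than $K$, and so lies in $KZ$. The groups $\pi\pi'_j(K)$ commute with each other and generate $K$. Hence exactly one is noncentral, and for that $j$ we have $K\subseteq K_j'Z$. By symmetry, $K_j'\subseteq LZ$ for an $S$-component $L$, which must be $K$. Uniqueness holds because $1\ne[K,K]\subseteq K'$.
\end{proof}

\begin{theorem}\label{match} {\rm (Block Matching Theorem)}
The equation $[K,K]=[K',K']$ defines a bijection between the noncyclic blocks $K$ of $S$ and $K'$ of $S'$. Matching blocks have the same normalizer and lie in the same groups $M\in\M$, and $KZ(M)=K'Z(M)$ for these $M$. Either both are infinite, or both are finite of the same type, or their types are ${\bf B}_{2q+1}$ and ${\bf C}_{2q+1}$, or ${\bf D}_2(2q+1)$ and ${\bf D}_2(4q+2)$, for some $q\geq1$.
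\end{theorem}
\begin{proof}
Choose $M\supseteq K$, and take $K'$ from Lemma \ref{comp}. Then $[K,K]=[K',K']$. By Lemma \ref{proj}, $K$ is the smallest $S$-closed subgroup containing this group, and $K'$ is the smallest $S'$-closed one. Hence $K$ and $K'$ determine each other, have the same normalizer, and lie in the same members of $\M$. Since $K'$ is a component of each of these, it is a block. The bijection follows by symmetry.

The blocks are finite exactly when $[K,K]$ is. In that case $KK'=K\times A=K'\times A'$, with $A,A'$ finite subgroups of the elementary abelian 2-group $Z(M)$. The list of types is now the Basic Matching Theorem (Theorem 4.18 of \cite{M-R-T}) for the finite Coxeter group $KK'$.
\end{proof}

In the first two cases we say that the blocks {\it match isomorphically}. Passing to conjugacy classes of finite blocks, we obtain a matching of the bases of $S$ and $S'$.

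In the next three lemmas, $K$ and $K'$ are matching blocks in a fixed $M\in\M$ with center $Z$, and $\pi,\pi'$ are the projections of $M$ to $K,K'$. On $KZ$, both projections are the identity modulo $Z$.

\begin{lemma}\label{large}
Suppose $K$ is finite and $|K|<|K'|$. Then $K'$ has a conjugacy class of reflections $a$, of odd size, such that $a\notin T$ and every subgroup of $M$ that contains $a$ and is both $S$-closed and $S'$-closed contains $K$ and $K'$. In particular, $K'$ is a source.
\end{lemma}
\begin{proof}
As $Z(K)=1$, we have $K'=\pi'(K)\times\gp{z}$ with $z=z_{K'}$. By (F4), some class of reflections $a$ of odd size lies outside $\pi'(K)$. Then $a\notin K$, and $a$ does not centralize $K$. Hence $a$ lies in no $S$-component of $M$, and so $a\notin T$. Also $\pi'\pi(a)=az$. By Lemma \ref{proj}, a subgroup as in the statement contains $az$, hence $z$, hence $K'$, and hence $K$.
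\end{proof}

\begin{lemma}\label{psi}
Suppose $K$ and $K'$ match isomorphically. Then either there is a reflection-preserving isomorphism $\psi:K\to K'$ with $\psi(k)\in kZ$ for all $k$, or $K$ has type ${\bf A}_5$ and all its reflections are confined.
\end{lemma}
\begin{proof}
Suppose $K$ is infinite. Both blocks have trivial center, and so $\psi=\pi'|_K$ is an isomorphism. It preserves reflections, because these can be described abstractly. The transpositions are the involutions $x$ for which the largest order of a product of $x$ with a conjugate is 3. The sign changes form the largest abelian normal subgroup $E$, and $x\in E-\{1\}$ is a flip exactly when $C_K(x)/E$ has no nontrivial finite normal subgroup.

Suppose $K$ is finite. By the proof of Lemma \ref{comp}, each block is the direct product of one indecomposable nonabelian group and a central subgroup. The Krull--Remak--Schmidt Theorem for $KK'$ gives an isomorphism of the nonabelian factors that is the identity modulo $Z$. Extend it to an isomorphism $\psi:K\to K'$. By (F5), we can adjust $\psi$ to preserve reflections, unless $K$ has type ${\bf A}_5$ and $\psi=\pi'|_K$ is an outer automorphism of the symmetric group of degree 6.

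In that case, let $t$ be a reflection of $K$, and let $P=\ov t\cap K$. By Lemma \ref{proj}, $\psi(P)=\ov t\cap K'$. Thus $P$ and $\psi(P)$ are nontrivial parabolic subgroups. Now $\psi$ exchanges transpositions with triple transpositions, and 3-cycles with double 3-cycles. Hence both subgroups contain a triple transposition. If they are proper, each has orbit sizes $2,2,2$ or $2,4$. Then neither contains a double 3-cycle, and so neither contains a 3-cycle. Both therefore have three transpositions and one triple transposition, which is impossible. Thus $P=K$.
\end{proof}

We call $t\in T$ and $t'\in T'$ {\it partners} if $t'\in\Pc'(t)$ and $t\in\Pc(t')$. Partners satisfy $\ov t=\ov{t'}$. Case (b) of the next lemma accounts for the ${\bf C}_3$-transvections of \cite{H-M}.

\begin{lemma}\label{partner} {\rm (Partner Lemma)}
Suppose $K$ and $K'$ match isomorphically. Then each free reflection of $K$ has a unique partner, and it lies in $K'$. There is a bijection $\phi_K:T\cap K\to T'\cap K'$ that maps free reflections to their partners and satisfies $\ov{\phi_K(t)}=\ov t$ for all $t$. Both $\phi_K$ and its inverse preserve commutation and conjugacy classes, and either
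\begin{enumerate}
\item[(a)] $\phi_K$ extends to an isomorphism $K\to K'$, or
\item[(b)] $K$ has type ${\bf C}_3$, the restriction of $\phi_K$ to any simple system of $K$ extends to an isomorphism $K\to K'$, and each member of $\M$ that contains two noncommuting reflections of $K$ contains $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We leave the equation $\ov{\phi_K(t)}=\ov t$ to the end. If $K$ has no free reflection, use any reflection-preserving isomorphism. Otherwise take $\psi$ from Lemma \ref{psi}, and consider the endomorphisms $e=\psi^{-1}\pi'$ and $d=\pi\psi$ of $K$. Both are the identity modulo $Z(K)$, and so commute with conjugation. We write $-k$ for $kz_K$.

Let $t\in K$ be free. Put $P=\ov t\cap K$ and $R=\psi^{-1}(\ov t\cap K')$. By Lemma \ref{proj}, these are proper subgroups of $K$ that meet $Z(K)$ trivially, and $e(P)\subseteq R$ and $d(R)\subseteq P$. Hence $e$ and $d$ restrict to inverse isomorphisms between $P$ and $R$.

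A partner $t'$ of $t$ lies in $\ov t$. If $t'\notin K'$, then $t'$ centralizes $K'Z=KZ$. Then $\pi(t')\in P\cap Z(K)=1$, and so $t\notin\Pc(t')$, a contradiction. By Lemma \ref{proj}(1), the partners of $t$ are therefore the elements $\psi(u)$ with
$$u\in T\cap\Pc(e(t))\quad\hbox{and}\quad t\in\Pc(d(u)).$$
If $e(t)$ is a reflection, then $\psi(e(t))$ is the unique partner of $t$.

Suppose first that $e(t)$ is a reflection for every free $t\in K$. If $Z(K)=1$ or $K$ has rank at least 3, then $e(t)=t$, and we take $\phi_K=\psi$. Otherwise $K$ has type ${\bf D}_2(m)$ with $m$ even, and $e(t)=\pm t$, with a sign that depends only on the class of $t$. If 4 divides $m$, each choice of signs on the two classes defines an automorphism of $K$. If not, each choice of equal signs does. In the latter case $t$ and $-t$ lie in different classes. If both are free, their signs are equal, since otherwise they have the same partner and $z_K\in\ov t$. Thus some automorphism of $K$ agrees with $e$ on the free reflections. Its composite with $\psi$ gives (a).

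Now suppose that $t$ is free and $e(t)$ is not a reflection. Then $K$ is finite of rank $n\geq3$, and $e(t)=-t$. The proper parabolic subgroup $R$ contains $-t$, and so is the stabilizer of a root of $t$, and has rank $n-1$. The same applies to each $K$-conjugate of $t$ in $P$. Hence $t$ is the only such conjugate. As $P\subseteq RZ(K)$, the reflection $t$ is central in $P$. As $[P,P]=[R,R]$, the parabolic subgroups $P$ and $R$ have the same noncyclic components. As $|P|=|R|$, they have equally many cyclic components. Therefore $P$ has rank $n-1$, and $R$ has a cyclic component.

It follows that at most two simple reflections of $K$ are conjugate to $t$. Hence $K$ has type ${\bf F}_4$, or $t$ is a flip in ${\bf C}_n$, or $t$ is a transposition in ${\bf C}_3$. In the first two cases $R$ has type ${\bf C}_3$ or ${\bf C}_{n-1}$, and has no cyclic component. So the third case holds.

Let $u$ be the other transposition that commutes with $t$, and let $v$ be the flip that commutes with $t$. Then $tuv=z_K$ and $R=\gp{u,v}$. The group $P$ has rank 2, lies in $\gp{t,u,v}$, and does not contain $u$. Hence $P=\gp{t,v}$, and so $d(u)=tv$ and $d(v)=v=e(v)$. Thus $\psi(u)$ is the unique partner of $t$. Also $v$ is free, with unique partner $\psi(v)$. By conjugation, this describes the partners of all reflections of $K$, and so defines $\phi_K$.

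The permutation $\psi^{-1}\phi_K$ fixes the flips and exchanges commuting transpositions. It preserves commutation and classes. On the simple system with roots $\epsilon_1-\epsilon_2,\epsilon_2-\epsilon_3,\epsilon_3$, it is conjugation by the flip of $\epsilon_2$. Of two noncommuting reflections of $K$, one is a transposition, say $t$. A member of $\M$ containing both meets $K$ in a parabolic subgroup that properly contains the abelian group $P$ of rank 2, and so it contains $K$. Thus (b) holds.

Finally, the partner of a free reflection is free. By what we have proved and by symmetry, $\phi_K$ maps the free reflections of $K$ onto those of $K'$. Hence it maps each confined $t$ to a confined reflection, and then $\ov t=\ov K=\ov{K'}=\ov{\phi_K(t)}$.
\end{proof}

In particular, an isomorphic matching takes sources to sources. For a subgroup $G$ of $W$, let $\nu_S(G)$ be the number of right-angled reflections with centralizer $G$, and let $\mu_S(G)$ be the number of sources with normalizer $G$. These are cardinals. For $G=W$, the next lemma is one of Nuida's invariants in \cite{N1}.

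\begin{lemma}\label{cons} {\rm (Conservation Lemma)}
The sum $\nu_S(G)+\mu_S(G)$ does not depend on $S$.
\end{lemma}
\begin{proof}
We may assume that $G=N_W(K)$ for a finite block $K$ of some set of Coxeter generators. Let $F=\ov K$. By Lemma \ref{blocks}(2), we are counting the cyclic blocks and the sources $L$ with $\ov L=F$. Let $F_0$ be generated by $[F,F]$ and all $x\in F$ with $\ov x\ne F$. Let $Z_F$ be the intersection of the centers of the groups $M\in\M$ that contain $F$. Neither group involves $S$. We show that our sum is the dimension of the image of $Z_F$ in $F/F_0$.

Each group $\ov x$ is generated by reflections. Hence $F/F_0$ has as basis the $F$-classes of reflections $t$ with $\ov t=F$. If $x\in Z_F$, then $\Pc(x)$ is a product of components of every $M\supseteq F$. Hence $Z_F$ is generated by the elements $z_L$, where $L$ has nontrivial center and is a component of every $M\supseteq F$. Their images in $F/F_0$ have disjoint supports.

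By (F4), the image of $z_L$ is nonzero exactly when $L$ has a class of odd size of reflections $t$ with $\ov t=F$. In that case $L$ is a component of every member of $\M$ that contains $t$. Hence $L$ is a block with $\ov L=F$, and is cyclic or a source. Conversely, every cyclic block or source $L$ with $\ov L=F$ arises in this way.
\end{proof}

Let $\Aut_0(W)$ be the group of automorphisms of $W$ that preserve the conjugacy classes of $[K,K]$ and of $N_W(K)$ for every finite block $K$. It does not depend on $S$, by Theorem \ref{match} and Lemma \ref{cons}. If $S$ is finite, it has finite index in $\Aut(W)$.

\begin{theorem}\label{rigid} {\rm (Reflection Matching Theorem)}
There is an $\alpha\in\Aut_0(W)$ with $\alpha(T)=T'$ if and only if all bases of $S$ and $S'$ match isomorphically and $\nu_S=\nu_{S'}$.
\end{theorem}
\begin{proof}
Necessity follows from the definition of $\Aut_0(W)$. For sufficiency, define $\phi:T\to T'$ as follows. On the right-angled reflections, take any bijection that preserves centralizers. On a noncyclic block $K$, take $\phi_K$. A free reflection has only one partner, and a confined reflection lies in only one block. Hence $\phi$ is a well-defined bijection. By Lemmas \ref{blocks}(2) and \ref{partner}, we have $\ov{\phi(t)}=\ov t$ for all $t$.

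Let $A\in\J$ and $H=\gp A$. By Lemma \ref{max}, $\phi$ maps $T\cap H$ onto $T'\cap H$. Two noncommuting reflections of $H$ lie in a common block, for either system. Hence $\phi$ and $\phi^{-1}$ preserve noncommutation in $H$, and so $\phi$ pairs the $S$-components of $H$ with the $S'$-components. Let $\gp C$, with $C\subseteq A$, be a noncyclic component, and let $K$ be a block containing it. In case (b) of Lemma \ref{partner}, we have $\gp C=K$. So in both cases $\phi(C)$ is a set of Coxeter generators of the corresponding $S'$-component, with the same matrix as $C$. Therefore $\phi(A)$ is a set of Coxeter generators of $H$ with the same matrix as $A$.

By Lemma \ref{glue}, $\phi(S)$ is a set of Coxeter generators of $W$. If $m(s,t)=\infty$, then no member of $\M$ contains $s$ and $t$, and so none contains $\phi(s)$ and $\phi(t)$. Thus $\phi|_S$ preserves the whole Coxeter matrix, and extends to an automorphism $\alpha$. The set $\alpha(T)\subseteq T'$ is a union of conjugacy classes that generates $W$, and so equals $T'$ by (F4). For each atom $B$, the groups $\gp B$ and $\alpha(\gp B)$ have the same commutator subgroup and the same normalizer. Hence $\alpha\in\Aut_0(W)$.
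\end{proof}

\section{Twisting Coxeter Systems}

In this section, we study the condition on the diagram that allows many bases to be blown down at once.

Let $B$ be a base of type ${\bf B}_{2q+1}$ or ${\bf D}_2(2q+1)$, $q\ge1$. Its {\it split ends} are the two generators $x,y$ exchanged by $\ell_B$; the other generators commute with $\ell_B$. A {\it piece} of $B$ is a connected component of the P-diagram of $S-\St(B)$. The {\it side} of a split end is the union of the pieces that contain a neighbor of that end. We say that $B$ is {\it separated} if its two sides are disjoint. This is a restatement of conditions (1) and (2) of the Blow-Down Theorem of \cite{M-R}.

\begin{lemma}\label{tree}
Suppose $B$ matches a base $B'$ of $S'$ that generates a larger group. Then $B$ is separated. Moreover, there is an $a\in B'$, with $N(a)=\St(B')$, such that one side of $B$ is disjoint from $\gp{S'-\{a\}}$.
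\end{lemma}
\begin{proof}
Take $a\in B'$ in the class given by Lemma \ref{large}. By Lemma \ref{conf}, $N(a)=\St(B')$. Hence $W$ is the amalgam of $\gp{\St(B')}$ and $\gp{S'-\{a\}}$ over $\gp{\St(B')-\{a\}}$. Let $K=\gp B$, and let $K'$ be the matching block. The Bass--Serre tree has a vertex $p$, of the first kind, with stabilizer $N_W(K')=\gp{\St(B)}$.

The element $xy\ne1$ lies in $[K,K]=[K',K']$. In type ${\bf B}_{2q+1}$ it lies in the largest normal 2-subgroup of this group, and so is a sign change in $K'$. In the dihedral case it is a rotation. The stabilizer in $K'$ of an edge at $p$ is a conjugate of the group of unsigned permutations, or is generated by a reflection, respectively. Hence no edge at $p$ is fixed by both $x$ and $y$.

Each $s\in S-\St(B)$ fixes a nonempty subtree that does not contain $p$. Let $e(s)$ be the edge at $p$ that leads to it. Adjacent generators have a common fixed point. Hence $e$ is constant on each piece, $x$ fixes $e(s)$ for $s$ in the side of $x$, and likewise for $y$. Therefore the sides are disjoint. Let $e_0$ be the edge at $p$ that leads to the vertex $\gp{S'-\{a\}}$. One split end does not fix $e_0$, and no element of its side fixes that vertex.
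\end{proof}

\begin{lemma}\label{pos}
Let $B,C$ be distinct separated bases that do not commute, and let $Y$ be the side of a split end $y$ of $B$. If $C\cap Y=\emptyset$, then $Y\cup\{y\}$ is disjoint from $\St(C)$, and $Y\cup(B-\St(C))$ lies in one piece of $C$.
\end{lemma}
\begin{proof}
Choose $c\in C-\St(B)$. As $c\notin Y$, the set $N(c)\supseteq\St(C)$ is disjoint from $Y\cup\{y\}$. The sets $Y\cup\{y\}$ and $B-\St(C)$ are connected in the P-diagram, and both contain $y$.
\end{proof}

A set $D$ of separated bases is {\it point-finite} if one can choose a side $Y_B$ of each $B\in D$ so that $D(s)=\{B\in D:s\in Y_B\}$ is finite for every $s\in S$.

\begin{lemma}\label{twist} {\rm (Twisting Lemma)}
Let $D$ be point-finite. Then $W$ has a set of Coxeter generators $S_*$, with reflections $T$, such that each $B\in D$ is conjugate to a base $B_*$ of $S_*$ having a split end $y$ with $N(y)=\St(B_*)$. If $D$ and the chosen sides are finite, we can arrange that $|S_*-S|=|S-S_*|<\infty$.
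\end{lemma}
\begin{proof}
We first improve the choice of sides. Write $Y^o$ for the side opposite to $Y$. Say that a side $Y_1$ of $B_1$ {\it faces} a side $Y_2$ of $B_2$ if $B_2$ meets $Y_1$ and $B_1$ meets $Y_2$. In that case $B_2$ misses $Y_1^o$, since $B_2-\St(B_1)$ lies in one piece, and so $Y_1^o\subseteq Y_2$ by Lemma \ref{pos}. Consequently, if $Y_1$ faces $Y_2$ and $Y_2^o$ faces $Y_3$, then $Y_2^o\subseteq Y_1$ and $Y_2\subseteq Y_3$, and so $Y_1$ faces $Y_3$.

Let $D_0$ be a maximal subset of $D$ in which no two chosen sides face. For $C\in D-D_0$, the side $Y_C$ faces some $Y_B$ with $B\in D_0$, and every side that faces $Y_C^o$ faces $Y_B$. Hence $Y_C^o$ faces no $Y_{B_1}$ with $B_1\in D_0$. It faces no $Y_{C_1}^o$ with $C_1\in D-D_0$ either, since $Y_{C_1}^o$ would then face $Y_B$. Replace $Y_C$ by $Y_C^o$ for all $C\in D-D_0$. The sets $D(s)$ remain finite, because $Y_C^o\subseteq Y_B$ and each finite set $B$ meets only finitely many of the old sides. So we may assume that no two chosen sides face.

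Let $y_B$ be the split end with side $Y_B$, and let $x_B$ be the other. Write $C\prec B$ if $B$ meets $Y_C$. Then $C$ misses $Y_B$, and so $Y_B\cup\{y_B\}\subseteq Y_C$ by Lemma \ref{pos}. Hence $\prec$ is a strict partial order on $D$. Extend it to a linear order $<$.

Conjugating the generators in $Y_B$ by $\ell_B$ is an elementary twist \cite{BMMN}. It gives a new set of Coxeter generators, since $W$ is an amalgam over $\gp{\St(B)}$. Let each new generator keep the name of the old one. Then the only labels that change are those between $Y_B$ and $B$, where $x_B$ and $y_B$ exchange roles. After the twist, $N(y_B)=\St(B)$.

Let $E\subseteq D$ be finite. We twist along the members of $E$ in decreasing order. To justify this, we check that the twist along $B$ preserves the following properties of each $C<B$. The generators in $C$ are the original ones; $\St(C)$ has its original names; no edge joins $Y_C$ to $x_C$ or to the complement of $Y_C\cup\St(C)$; and $N(y_C)\subseteq Y_C\cup\St(C)$.

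As $C$ misses $Y_B$, its generators are unchanged. If $B$ and $C$ commute, each altered pair has one end in $C^\perp$ and the other outside $C$, and so does not affect the properties. Otherwise $C$ has an element outside $Y_B\cup\St(B)$, which is adjacent to no element of $Y_B$ before or after the twist. Hence $\St(C)$ is unchanged. By Lemma \ref{pos}, the set $Y_B\cup(B-\St(C))$ contains $y_B$ and lies in one of the original pieces of $C$. If this piece is in $Y_C$, then $x_C\notin B$, and the altered pairs join $Y_C$ to $(Y_C\cup\St(C))-\{x_C\}$. If not, then $y_C\notin B$, and the altered pairs avoid $Y_C\cup\{y_C\}$. In both cases the properties persist.

Next we check that, once $B$ has been twisted, $y=y_B$ remains a split end of a base $\tilde B$, conjugate to $B$, with $N(y)=\St(\tilde B)$. Consider a later twist, along $C<B$. Then $y\notin C$, by Lemma \ref{pos} or because $B$ and $C$ commute. If $y\in Y_C$, then $\tilde B$ and all of $N(y)$ are conjugated by $\ell_C$. If $y\notin Y_C\cup\St(C)$, they are unchanged. If $y\in C^\perp$, then $C\subseteq\St(\tilde B)$, so that $\tilde B\subseteq C^\perp$ and no label at $\tilde B$ changes.

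Let $S_E$ be the resulting set of Coxeter generators. If $E\supseteq D(s)$, its element named $s$ is
$$s_*=g_ssg_s^{-1},\quad\hbox{where } g_s=\ell_{B_1}\cdots\ell_{B_n}\hbox{ and }D(s)=\{B_1<\cdots<B_n\}.$$
Let $S_*=\{s_*:s\in S\}$. Each finite subset of $S_*$ lies in some $S_E$, and so $(\gp{S_*},S_*)$ is a Coxeter system. If $B\in D(s)$ and $b\in B$, then each $C\in D(b)$ satisfies $C\prec B$, and so $D(b)\subseteq D(s)-\{B\}$. Induction on $|D(s)|$ now shows that $g_s$ and $s$ lie in $\gp{S_*}$. Hence $\gp{S_*}=W$.

Finally, let $B\in D$ and $y=y_B$. For large $E$, the base $\tilde B$ of $S_E$ is $B_*=g_yBg_y^{-1}$. The names of its elements lie in the finite union of $B$ and the members of $D(y)$. Hence $B_*\subseteq S_*$. The equation $N(y_*)=\St(B_*)$ holds in $S_*$, since it holds in $S_E$ for all large $E$. The last assertion holds because only generators in the union of the originally chosen sides were moved.
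\end{proof}

\section{The Reflection Sets of a Coxeter Group}

In this section, we describe all sets of reflections of $W$ in terms of the diagram of one system $(W,S)$.

Let $Q$ be the set of bases of $S$ that are sources. For a set $X$ of bases and a star $\Sigma$, let $X_\Sigma=\{B\in X:\St(B)=\Sigma\}$. We write $\nu_S(\Sigma)$ for $\nu_S(\gp\Sigma)$. By Lemma \ref{blocks}, this is the number of singleton atoms with star $\Sigma$. These are the {\it sinks}, in the sense of \cite{M-R}, of the separated bases with star $\Sigma$.

The {\it triple} $(U,D,\nu)$ of a set $S'$ of Coxeter generators is defined as follows. The sets $U$ and $D$ consist of the bases of $S$ whose matching bases in $S'$ generate smaller and larger groups, respectively, and $\nu(\Sigma)=\nu_{S'}(\gp\Sigma)$ for each star $\Sigma$ of $S$. The triple depends only on $T'$.

\begin{theorem}\label{main} {\rm (Classification Theorem)}
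Let $(W,S)$ be a Coxeter system of arbitrary rank. Two sets of Coxeter generators of $W$ have the same triple if and only if an element of $\Aut_0(W)$ maps the reflections of one onto the reflections of the other. A triple $(U,D,\nu)$ occurs if and only if
\begin{enumerate}
\item each base in $U$ can be blown up,
\item $D$ is a point-finite set of separated bases, and
\item for each star $\Sigma$, we have the equation of cardinals
$$\nu(\Sigma)+|D_\Sigma|+|Q_\Sigma-U|=\nu_S(\Sigma)+|Q_\Sigma|.$$
\end{enumerate}
\end{theorem}
\begin{proof}
The sets $U$ and $D$ determine the types of the bases of $S'$. By Lemma \ref{cons}, $\nu_{S'}$ vanishes except on conjugates of the groups $\gp\Sigma$. So the first assertion follows from Theorem \ref{rigid}.

Let $(U,D,\nu)$ be the triple of $S'$. Lemma \ref{large} gives (1). For $B\in D$, take $a_B\in S'$ and a side $Y_B$ from Lemma \ref{tree}. The elements $a_B$ are distinct, since each lies in only one base of $S'$. If $s\in Y_B$, then $a_B$ occurs in every word for $s$ in $S'$. This gives (2). By Lemmas \ref{large} and \ref{partner}, the sources of $S'$ are the bases that match members of $D\cup(Q-U)$. So (3) is Lemma \ref{cons}.

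Conversely, assume (1), (2), and (3). Blocks, sources, and $\nu_S$ depend only on $T$. By Lemma \ref{twist}, we may therefore assume that each $B\in D$ has a split end $y$ with $N(y)=\St(B)$. We {\it mark} this end. We also mark one generator $a$, as in the definition, in each base that can be blown up, all generators in the other sources, and all right-angled generators. A marked element $s$ of an atom $B$ satisfies $N(s)=\St(B)$, and so lies in no other atom.

For $B\in Q$, let $G_B$ be the kernel of the homomorphism $\gp B\to\{\pm1\}$ that is $-1$ exactly on the marked generators. By (F4), $\gp B=G_B\times\gp{\ell_B}$. For other bases, let $G_B=\gp B$. Fix a star $\Sigma$, and let $A_\Sigma$ be the union of the atoms with star $\Sigma$. Let $Z_\Sigma$ consist of the right-angled generators in $A_\Sigma$ and the elements $\ell_B$ with $B\in Q_\Sigma$. Then $\gp{A_\Sigma}$ is the direct product of the groups $G_B$, for the bases $B$ with star $\Sigma$, and the groups $\gp z$, for $z\in Z_\Sigma$.

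By (3), there is an injection $\zeta:D_\Sigma\cup(Q_\Sigma-U)\to Z_\Sigma$ that omits exactly $\nu(\Sigma)$ elements. Change $A_\Sigma$ as follows.
\begin{enumerate}
\item[(i)] For $B\in U_\Sigma$, replace the marked generator $a$ by $aba$, where $b\in B$ does not commute with $a$. This gives Coxeter generators of $G_B$, of type ${\bf B}_{2q+1}$ or ${\bf D}_2(2q+1)$.
\item[(ii)] For $B\in Q_\Sigma-U$, replace each marked $s$ by $s\ell_B\zeta(B)$. This gives Coxeter generators of $G_B\times\gp{\zeta(B)}$, of the same type as $B$.
\item[(iii)] For $B\in D_\Sigma$, replace $y$ by $\ell_B\zeta(B)$. This gives Coxeter generators of $G_B\times\gp{\zeta(B)}$, of type ${\bf C}_{2q+1}$ or ${\bf D}_2(4q+2)$.
\item[(iv)] Replace the right-angled generators by the omitted elements of $Z_\Sigma$.
\end{enumerate}
Here (i) and (iii) are the usual blow-up and blow-down inside a finite group. The result is a set $A_\Sigma'$ of Coxeter generators of $\gp{A_\Sigma}$.

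If a maximal locally spherical set $J$ contains a marked element of $A_\Sigma$, then $J\subseteq\Sigma$. By maximality, $J$ then contains every atom with star $\Sigma$, as a component. The same follows for each $A\in\J$. Obtain $A'$ from $A$ by replacing $A_\Sigma$ by $A'_\Sigma$ whenever $A$ contains a marked element of $A_\Sigma$. The sets $A'$ satisfy the hypothesis of Lemma \ref{glue}, and so their union $S'$ is a set of Coxeter generators of $W$.

The changes preserve the commutator subgroup of each group $\gp B$. Hence the first two entries of the triple of $S'$ are $U$ and $D$. Each $z\in Z_\Sigma$ has a block as its $S$-parabolic closure. Hence $z$ has centralizer $\gp\Sigma$ and is central in each finite subgroup containing it. Thus the elements introduced in (iv) are right-angled for $S'$. Conversely, let $J\supseteq A_\Sigma$ be maximal locally spherical. By Lemma \ref{blocks}(2), a right-angled reflection of $S'$ with centralizer $\gp\Sigma$ forms a component of $J'$. It is not an unmarked element of $S$, since such an element is noncentral in some finite subgroup. Hence it was introduced in (iv). Thus $\nu_{S'}(\gp\Sigma)=\nu(\Sigma)$.
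\end{proof}

Call $S$ {\it reduced} if no base can be blown up and $\nu_S(\Sigma)\geq|Q_\Sigma|$ whenever $Q_\Sigma$ is infinite. For finite $S$ the second condition is empty, and the next theorem is then due to Howlett and M\"uhlherr \cite{H-M}.

\begin{theorem}\label{red} {\rm (Reduction Theorem)}
Every Coxeter group has a reduced set of Coxeter generators. If $S$ and $S'$ are both reduced, then an automorphism of $W$ maps $T$ onto $T'$.
\end{theorem}
\begin{proof}
In Theorem \ref{main}, let $U$ consist of all bases that can be blown up, let $D=\emptyset$, and let $\nu(\Sigma)$ be the largest solution of (3). The resulting set is reduced. If $S$ and $S'$ are reduced, their bases match isomorphically by Lemma \ref{large}, and so $\mu_S=\mu_{S'}$. In Lemma \ref{cons}, a finite value of $\mu$ can be cancelled, and an infinite value is absorbed by $\nu$. Hence $\nu_S=\nu_{S'}$, and Theorem \ref{rigid} applies.
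\end{proof}

For example, let $G$ be a product of infinitely many copies of ${\bf G}_3$. Then $G\cong{\bf A}_1\times G$, as also follows from \cite{N1}. No base of either system can be blown up, but only one system has a central reflection. So the second condition in the definition of reduced is needed. Likewise ${\bf D}_2(3)\times G\cong{\bf D}_2(6)\times G$, although the base ${\bf D}_2(3)$ fails condition (3) of the Blow-Down Theorem of \cite{M-R}.

For a second example, let $S=\{u,v\}\cup\{x_i,y_i,r_i:i\geq1\}$. Put $m(x_i,y_i)=5$, and let all other pairs in $S-\{u,v\}$ commute. Put $m(u,x_i)=m(v,y_i)=2$, and give the remaining pairs the label $\infty$. Each base $\{x_i,y_i\}$ is separated, with sides $\{u\}$ and $\{v\}$, and every $r_j$ is a sink for it. By Theorem \ref{main}, a set of these bases can be blown down simultaneously if and only if it is finite.

\section{The Rank Spectrum of an Arbitrary Coxeter Group}

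In this section, we apply the Classification Theorem to ranks. For a star $\Sigma$, let $u(\Sigma)$ be the number of bases with star $\Sigma$ that can be blown up. Let $d(\Sigma)$ be the number of separated bases with star $\Sigma$ that have at least one finite side. Put
$$\ell=\sum_\Sigma u(\Sigma)\quad\hbox{and}\quad k=\sum_\Sigma\min\{d(\Sigma),\nu_S(\Sigma)\}.$$
These sums may be infinite. For finite $S$, they are the numbers $\ell$ and $k$ of \cite{M-R}.

If $S$ is finite, the roots of any generating set of reflections span the geometric representation. Hence sets of Coxeter generators with the same reflections have the same size, and we may speak of the rank of a set of reflections.

\begin{theorem}\label{mult} {\rm (Rank Multiplicity Theorem)}
Let $S$ be finite. If $S'$ has triple $(U,D,\nu)$, then $|S'|=|S|+|U|-|D|$. The number of $\Aut_0(W)$-orbits of sets of reflections of rank $|S|+\ell-j$ is the coefficient of $X^j$ in
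$$\prod_\Sigma\ \sum_{i=0}^{u(\Sigma)+\nu_S(\Sigma)}\binom{u(\Sigma)+d(\Sigma)}{i}X^i.$$
\end{theorem}
\begin{proof}
The formula for $|S'|$ holds for the set constructed in the proof of Theorem \ref{main}, and so for every set with the same triple. Every set of separated bases is now point-finite. Equation (3) has at most one solution $\nu(\Sigma)$. It has one exactly when $i=u(\Sigma)-|U_\Sigma|+|D_\Sigma|$ is at most $u(\Sigma)+\nu_S(\Sigma)$. The binomial coefficient counts the pairs $(U_\Sigma,D_\Sigma)$ with a given $i$.
\end{proof}

This polynomial has degree $k+\ell$ and positive coefficients, which recovers the Rank Spectrum Theorem of \cite{M-R}. We now remove its finiteness hypothesis.

\begin{theorem} {\rm (General Rank Spectrum Theorem)}
Let $(W,S)$ be a Coxeter system of arbitrary rank. Let $S'$ range over the sets of Coxeter generators of $W$ for which $S-S'$ and $S'-S$ are finite. Then the values of $|S'-S|-|S-S'|$ are exactly the integers $n$ with $-k\leq n\leq\ell$.
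\end{theorem}
\begin{proof}
If $0\le n\le\ell$, let $U$ consist of $n$ bases that can be blown up, and let $D=\emptyset$. If $-k\le n<0$, let $U=\emptyset$, and let $D$ consist of $-n$ separated bases with a finite side, such that $|D_\Sigma|\leq\nu_S(\Sigma)$ for all $\Sigma$. Carry out the construction in the proof of Theorem \ref{main}, using the finite sides and taking $\zeta(B)=\ell_B$ for $B\in Q-U$. It changes finitely many generators and gives the value $n$.

Conversely, let $\Delta=S-S'$ and $\Delta'=S'-S$ be finite. For $\Delta\subseteq A\subseteq S$, put $A'=(A-\Delta)\cup\Delta'$. Choose a finite $A_0\supseteq\Delta$ with $\gp{A_0}=\gp{A_0'}$. Then $\gp A=\gp{A'}$ whenever $A\supseteq A_0$.

Consider the following properties of subsets of $A_0$: being an atom, being a base that can be blown up, being a separated base with a side contained in $\Delta$, and, for two subsets, having the same star. If one of them fails in $S$, this is witnessed by finitely many generators. So there is a finite $A\supseteq A_0$ such that each of them holds in $S$ whenever it holds in $A$. Let $(U,D,\nu)$ be the triple of $A'$ relative to $(\gp A,A)$. By Theorem \ref{mult}, $|\Delta'|-|\Delta|=|U|-|D|$.

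We work in $\gp A$. The intersection of $\gp{A_0}$ with a maximal finite subgroup is closed for both $A$ and $A'$. If $B\in U$, the generator $a\in B$ given by Lemma \ref{large} is not in $A'$, and so lies in $\Delta$. That lemma then gives $B\subseteq A_0$. Hence $|U|\leq\ell$.

If $B\in D$, the generator $a$ of the matching base lies in $\Delta'$ for the same reason. Hence a conjugate of $\gp B$ lies in $\gp{A_0}$, and $B\subseteq A_0$ by (F1) and (F3). By Lemma \ref{tree}, $B$ is separated in $A$ and has a side contained in $\Delta$. The same therefore holds in $S$.

Finally, a right-angled generator of $A$ outside $\Delta$ is a right-angled generator of $A'$, with the same centralizer. So for each star $\Sigma$ of $A$, the number $|D_\Sigma|-|U_\Sigma|=\nu_A(\Sigma)-\nu(\Sigma)$ is at most the number of singleton atoms in $\Delta$ with star $\Sigma$. It is also at most $|D_\Sigma|$. By the choice of $A$, summing over $\Sigma$ gives $|D|-|U|\leq k$.
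\end{proof}

For the second example of \S 5, we have $\ell=0$ and $k$ infinite. So the values are all the integers $n\leq0$.

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6, Hermann, Paris, 1968.

\bibitem{BMMN} N. Brady, J. McCammond, B. M\"uhlherr, and W. Neumann, Rigidity of Coxeter groups and Artin groups, {\it Geom. Dedicata} 94 (2002), 91--109.

\bibitem{Carter} R. Carter, Conjugacy classes in the Weyl group, {\it Compositio Math.} 25 (1972), 1--59.

\bibitem{Deodhar} V. Deodhar, On the root system of a Coxeter group, {\it Comm. Algebra} 10 (1982), 611--630.

\bibitem{Dyer} M. Dyer, Reflection subgroups of Coxeter systems, {\it J. Algebra} 135 (1990), 57--73.

\bibitem{Fio} E. Fioravanti, The Twist Conjecture and the Isomorphism Problem for Coxeter groups, arXiv:2608.28348.

\bibitem{F-H} W. Franzsen and R. Howlett, Automorphisms of nearly finite Coxeter groups, {\it Adv. Geom.} 3 (2003), 301--338.

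\bibitem{F-H-M} W. Franzsen, R. Howlett, and B. M\"uhlherr, Reflections in abstract Coxeter groups, {\it Comment. Math. Helv.} 81 (2006), 665--697.

\bibitem{H-M} R. Howlett and B. M\"uhlherr, Isomorphisms of Coxeter groups which do not preserve reflections, preprint, 2004.

\bibitem{H-M-N} R. Howlett, B. M\"uhlherr, and K. Nuida, Intrinsic reflections and strongly rigid Coxeter groups, {\it Proc. London Math. Soc.} 116 (2018).

\bibitem{M-M} T. Marquis and B. M\"uhlherr, Angle-deformations in Coxeter groups, {\it Algebr. Geom. Topol.} 8 (2008), 2175--2208.

\bibitem{Mihalik} M. Mihalik, The even isomorphism theorem for Coxeter groups, {\it Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{M-R} M. Mihalik and J. Ratcliffe, On the rank of a Coxeter group, arXiv:0706.3911.

\bibitem{M-R-T} M. Mihalik, J. Ratcliffe, and S. Tschantz, Matching theorems for systems of a finitely generated Coxeter group, {\it Algebr. Geom. Topol.} 7 (2007), 919--956.

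\bibitem{Survey} B. M\"uhlherr, The isomorphism problem for Coxeter groups, in {\it The Coxeter Legacy}, Amer. Math. Soc., 2006, 1--15.

\bibitem{M-N1} B. M\"uhlherr and K. Nuida, Intrinsic reflections in Coxeter systems, arXiv:1607.00757.

\bibitem{M-N2} B. M\"uhlherr and K. Nuida, Locally finite continuations and Coxeter groups of infinite ranks, {\it J. Pure Appl. Algebra} 225 (2021).

\bibitem{N1} K. Nuida, On the direct indecomposability of infinite irreducible Coxeter groups and the isomorphism problem of Coxeter groups, {\it Comm. Algebra} 34 (2006); arXiv:math/0501276.

\bibitem{N2} K. Nuida, Locally parabolic subgroups in Coxeter groups of arbitrary ranks, {\it J. Algebra} 350 (2012); arXiv:1006.4709.

\end{thebibliography}
\end{document}
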